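\documentclass[12pt]{article}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{convention}{Convention}
\newenvironment{cproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bN}{\mathbf{N}}
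\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\defin}[1]{\textbf{\textit{#1}}}

\title{Subgroups of finite covolume and invariant random expansions of oligomorphic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed subgroup $H$ of a Polish group $G$ has finite covolume if $G/H$ carries an invariant probability measure. For $G=\Sym(\N)$, Ackerman, Freer and Patel proved that this holds exactly when $H$ has no algebraicity. Jahel and Joseph showed that for many other oligomorphic groups these subgroups account for all non-free ergodic actions, and asked for a description of them. We give one for a class of groups which includes the automorphism groups of the rational order, the Rado graph, the Henson graphs, digraphs and hypergraphs, and the generic two-graph. An oligomorphic subgroup has finite covolume if and only if it contains, up to conjugacy, the intersection of a fixed extremely amenable group with a transverse group that has no algebraicity. For arbitrary closed subgroups we give a combinatorial criterion which involves no measure. We also show that no Borel criterion exists. If $G$ is transitive and oligomorphic, has no algebraicity and weakly eliminates imaginaries, then its set of finite covolume subgroups is complete analytic, with the single exception $G=\Sym(\N)$.
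\end{abstract}

\noindent\textbf{MSC:} Primary: 37A15, 22F50. Secondary: 03C15, 03E15, 05D10, 60G09.\\
\textbf{Keywords:} Measure-preserving actions, finite covolume, oligomorphic groups, invariant random expansions, extreme amenability, analytic sets.

\tableofcontents

\section{Introduction}

Two theorems describe the ergodic probability measure-preserving (p.m.p.) actions of a center-free simple Lie group of higher rank which are neither trivial nor essentially free. By Stuck and Zimmer \cite{SZ}, such an action is essentially transitive. By Margulis, its stabilizers all come from one construction: they are arithmetic. Jahel and Joseph \cite{JJ} found a counterpart of the first theorem among Polish groups that are not locally compact. This paper is about a counterpart of the second.

Let $S_\infty=\Sym(\N)$. For a closed subgroup $G\leq S_\infty$ and a finite set $A\subseteq\N$, write $G_A$ for the pointwise stabilizer of $A$. We call $G$ \defin{admissible} if it has the following three properties.
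\begin{itemize}
\item It is \emph{oligomorphic}: there are finitely many $G$-orbits on each $\N^n$.
\item It has \emph{no algebraicity}: for finite $A$, all $G_A$-orbits in $\N\setminus A$ are infinite.
\item It \emph{weakly eliminates imaginaries}: each open subgroup has a finite index subgroup of the form $G_A$.
\end{itemize}
By \cite[Thm.~1.1]{JJ}, an ergodic p.m.p.\ action of a transitive admissible group $G\neq S_\infty$ is essentially free or essentially transitive. The non-free ergodic actions therefore live on coset spaces $G/H$, where the closed subgroup $H$ has \defin{finite covolume}, meaning that $G/H$ carries a $G$-invariant Borel probability measure. Question 7.1 of \cite{JJ} asks for a natural condition characterizing these subgroups. Equivalently, it asks which expansions of the structure associated with $G$ are the almost sure isomorphism type of an invariant random expansion.

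For $G=S_\infty$ the answer is the theorem of Ackerman, Freer and Patel \cite{AFP}, which extends a construction of Petrov and Vershik \cite{PV}: $H$ has finite covolume if and only if it has no algebraicity. For proper subgroups, special cases were treated in \cite{Ack} and \cite{AFNP}. Two difficulties are pointed out in \cite[\S7]{JJ}. Absence of algebraicity is no longer sufficient, already for $\Aut(\Q,<)$. Moreover, some invariant random expansions, such as the random graphing of the generic two-graph, do not come from $S_\infty$.

There is one standard way to produce subgroups of finite covolume. Say that closed groups $K,L\leq S_\infty$ are \defin{transverse} if, for every finite $A$, every $K_A$-orbit in $\N\setminus A$ meets every $L_A$-orbit in $\N\setminus A$. Then $K\cap L$ is the automorphism group of the free superposition of the two underlying structures. If $K$ is admissible and $L$ has no algebraicity, $K\cap L$ has finite covolume in $K$. Our first theorem says that, for the right choice of $K$, there is no other source of oligomorphic examples.

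A \defin{Ramsey base} of $G$ is a closed subgroup $K\leq G$ which is admissible, extremely amenable and of finite covolume. All the amenable groups listed in \cite[Ex.~2.5]{JJ} have one, and so does the automorphism group of the generic two-graph (Example~\ref{ex.bases}).

\begin{theorem}\label{thm.transverse}
Let $G\leq S_\infty$ be a closed subgroup with a Ramsey base $K$. For a closed oligomorphic subgroup $H\leq G$, the following are equivalent:
\begin{itemize}
\item $H$ has finite covolume in $G$;
\item some conjugate of $H$ in $G$ contains $K\cap L$, where $L\leq S_\infty$ is a closed subgroup which has no algebraicity and is transverse to $K$.
\end{itemize}
\end{theorem}

To treat all closed subgroups we need some notation. A \emph{tuple} is an injection from a finite set $A$ into $\N$. For $L\leq S_\infty$, let $\OO_L(A)$ be the set of $L$-orbits of tuples indexed by $A$. An orbit $p\in\OO_L(A)$ restricts to an orbit $p|_B\in\OO_L(B)$ for each $B\subseteq A$.

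\begin{definition}\label{def.rich}
Let $K,H\leq G$. A \defin{local lift} from $K$ to $H$ on a finite set $A$ is a map $t:\OO_K(A)\to\OO_H(A)$ such that $q$ and $t(q)$ always lie in the same $G$-orbit and, for each $B\subseteq A$, the orbit $t(q)|_B$ depends only on $q|_B$. It induces a local lift $t|_B$ on $B$.

A family $\TT$ of local lifts is \defin{rich} if it is invariant under renaming indices, contains the lift on the empty set, and satisfies the following for each $t\in\TT$ on a set $A$ and each $b\notin A$.
\begin{enumerate}
\item[\textup{(D)}] For each $a\in A$, some $t'\in\TT$ on $A\cup\{b\}$ restricts to $t$ on $A$, and restricts on $(A\setminus\{a\})\cup\{b\}$ to $t$ with $a$ renamed $b$.
\item[\textup{(E)}] Let $B\subseteq A$, $q\in\OO_K(B)$ and $p\in\OO_H(B\cup\{b\})$ satisfy $p|_B=t|_B(q)$. Then there are $t'\in\TT$ on $A\cup\{b\}$ and $q'\in\OO_K(B\cup\{b\})$ with $t'|_A=t$, $q'|_B=q$ and $t'|_{B\cup\{b\}}(q')=p$.
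\end{enumerate}
\end{definition}

A local lift is a rule which expands \emph{every} possible $K$-structure on $A$, coherently on common substructures. Conditions (D) and (E) ask that such rules can be duplicated and extended forever.

\begin{theorem}\label{thm.rich}
Let $G\leq S_\infty$ be a closed subgroup with a Ramsey base $K$. A closed subgroup $H\leq G$ has finite covolume if and only if there is a rich family of local lifts from $K$ to $H$.
\end{theorem}

\begin{remark}
Suppose that $G$ is also transitive and admissible. Together with \cite[Thm.~1.1]{JJ}, Theorem~\ref{thm.rich} lists the stabilizers of all ergodic p.m.p.\ actions of $G$ when $G\neq S_\infty$. By \cite[Thm.~1.7]{JJ}, every ergodic invariant random subgroup of $G$ lives on a single conjugacy class. The class of $H$ carries one exactly when there is a rich family of local lifts from $K$ to the normalizer $N_G(H)$.
\end{remark}

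The criterion of Ackerman, Freer and Patel is read off directly from the orbits of $H$, whereas ours asserts the existence of an auxiliary object. Our last theorem shows that this cannot be avoided. Equip the set $\Sub(G)$ of closed subgroups with its Effros Borel structure, and let $\Cof(G)\subseteq\Sub(G)$ be the set of subgroups of finite covolume.

\begin{theorem}\label{thm.analytic}
Let $G\leq S_\infty$ be transitive and admissible. If $G=S_\infty$, then $\Cof(G)$ is Borel. Otherwise $\Cof(G)$ is a complete analytic set, and in particular it is not Borel.
\end{theorem}

The proof also shows that for $G\neq S_\infty$ no sentence of $\mathcal L_{\omega_1,\omega}$ singles out the expansions whose orbit carries an invariant measure. Theorem~\ref{thm.analytic} does not assume a Ramsey base. Theorems~\ref{thm.transverse} and~\ref{thm.rich} do, and so they give no criterion for non-amenable groups.

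Let us describe the proofs and their sources. To pass from a rich family to a measure we adapt the inverse limit constructions of \cite{PV}, \cite{AFP} and \cite{AFNP}; condition (D) is modelled on the duplication of types in \cite{AFP}. For the converse we must couple the laws that an invariant measure induces on \emph{different} finite structures with the same domain. For the rational order, and for structures with disjoint $n$-amalgamation for all $n$, such a coupling can be extracted from the representation theorems of Kallenberg \cite{Kal}, Crane and Towsner \cite{CT} and Ackerman \cite{Ack}. Related exchangeability results, for expansions of low arity, are due to Braunfeld, Jahel and Marimon \cite{BJM}. Here we obtain the coupling by an induction which alternates extreme amenability with the independence theorem of Jahel and Tsankov \cite{JT}. The same independence theorem drives the proof of Theorem~\ref{thm.analytic}, where it forces an invariant measure to contain a hidden isomorphism between two given graphs.

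\begin{convention}
Permutation groups are closed, and $[n]=\{1,\dots,n\}$. Tuples are injective, and $[u]_L$ is the $L$-orbit of the tuple $u$. If $t$ is a local lift on $A$ and $e:B\to A$ is an injection, then $e^*t$ is the local lift on $B$ given by $e^*t(q\circ e)=t(q)\circ e$. A flow is a continuous action on a non-empty compact Hausdorff space, and measures on flows are Radon. A group is extremely amenable if each of its flows has a fixed point.
\end{convention}

\section{Dissociation and transverse groups}

Let $G$ act on a probability space by measure-preserving transformations, continuously on the measure algebra. For $A\subseteq\N$ finite, let $\FF_A$ be the $\sigma$-algebra of events that are $G_A$-invariant up to null sets. The following result, which rests on \cite{Tsa}, is our main external tool. It requires neither ergodicity nor that the space be standard.

\begin{theorem}[{\cite[Thm.~3.4]{JT}}]\label{thm.JT}
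If $G$ is admissible, then $\FF_A$ and $\FF_B$ are independent conditionally on $\FF_{A\cap B}$, for all finite $A,B\subseteq\N$.
\end{theorem}

By induction, if $b_1,\dots,b_m\notin A$ are distinct, then the $\sigma$-algebras $\FF_{A\cup\{b_i\}}$ are jointly independent conditionally on $\FF_A$.

We use two more facts about a group $G$ with no algebraicity. By Neumann's lemma \cite[Cor.~4.2.2]{Hod}, any finite set disjoint from a finite set $A$ can be moved off any other finite set by an element of $G_A$. By \cite[Lem.~3.6]{JJ}, $G$ weakly eliminates imaginaries if and only if $\langle G_A,G_B\rangle=G_{A\cap B}$ for all finite $A,B$.

The first two items of the next lemma are the usual facts on free superpositions, see for instance \cite{Bod}.

\begin{lemma}\label{lem.transverse}
Let $K,L\leq S_\infty$ have no algebraicity.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some conjugate of $L$ in $S_\infty$ is transverse to $K$.
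\item If $K$ and $L$ are transverse, then $(q,r)\mapsto q\cap r$ is a bijection from $\OO_K(A)\times\OO_L(A)$ onto $\OO_{K\cap L}(A)$ for each finite $A$, and $K\cap L$ has no algebraicity.
\item If $K$ and $L$ are transverse and admissible, then $K\cap L$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $A$ finite and $b,b'\notin A$, consider the set of $\sigma\in S_\infty$ such that $\sigma(K_Ab)$ meets $L_{\sigma(A)}\sigma(b')$. It is open, and it is dense because both orbits are infinite. If $\sigma$ belongs to all these sets, then $\sigma^{-1}L\sigma$ is transverse to $K$.

(ii) Adding one entry at a time, transversality shows that $q\cap r\neq\emptyset$. It also shows that the finite partial maps which extend both to an element of $K$ and to an element of $L$ form a back-and-forth system. Hence $q\cap r$ is a single orbit of $K\cap L$. In particular, an orbit of $(K\cap L)_A$ in $\N\setminus A$ has the form $O\cap O'$, where $O$ is a $K_A$-orbit and $O'$ is an $L_A$-orbit. If $F=O\cap O'$ were finite, then $O\setminus F$ and $O'\setminus F$ would contradict transversality over $A\cup F$.

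(iii) By (ii), only weak elimination of imaginaries is in question. Fix finite sets $A,B$, put $C=A\cap B$, and let $a,b$ be the inclusions of $A,B$ in $\N$. For a group $J$, call $J$-\emph{chain} a sequence of tuples
\[a=a_0,\ b_0,\ a_1,\ \dots,\ b_{m-1},\ a_m\qquad(m\geq1)\]
in which each of the pairs $(a_i,b_i)$ and $(a_{i+1},b_i)$ is the image of $(a,b)$ under an element of $J_C$. The endpoints of $J$-chains are exactly the elements of $\langle J_A,J_B\rangle a$. So $\langle J_A,J_B\rangle=J_C$ if and only if every element of $J_Ca$ is such an endpoint.

Let $a'\in(K\cap L)_Ca$. Take a $K$-chain and an $L$-chain ending at $a'$. By repeating the last two terms we give them the same length. An interior term meets each of its two neighbors exactly in $C$. By Neumann's lemma we can move it, fixing these neighbors, so that outside $C$ it avoids all the other terms. Do this for each interior term of both chains in turn. The two chains are now described by tuples $u_K,u_L$ with the same index set, which agree on the indices of $a$ and $a'$. By (ii) there is $u\in[u_K]_K\cap[u_L]_L$, and after applying an element of $K\cap L$ it agrees with $u_K$ on these indices. By (ii) again, $u$ describes a $(K\cap L)$-chain ending at $a'$.
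\end{proof}

\section{Preliminaries}

\subsection{Cosets as expansions}

Fix closed groups $H\leq G\leq S_\infty$. A \defin{code} is a map $c$ which assigns to each tuple $u:A\to\N$ an orbit $c(u)\in\OO_H(A)$, in such a way that $c(u)\subseteq[u]_G$ and $c(u\circ e)=c(u)\circ e$ for every injection $e:B\to A$. It is determined by its values on the tuples indexed by the sets $[k]$. The group $G$ acts on codes by $(g\cdot c)(u)=c(g^{-1}u)$. One can view a code as an expansion of the canonical structure of $G$ to the canonical language of $H$.

A code $c$ is \defin{generic} if for every tuple $u:[k]\to\N$ and every $p\in\OO_H([k+1])$ with $p|_{[k]}=c(u)$, there is $b$ such that $c(u,b)=p$.

\begin{lemma}\label{lem.codes}
The formula $c_{gH}(u)=[g^{-1}u]_H$ defines a $G$-equivariant Borel isomorphism from $G/H$ onto the set of generic codes.
\end{lemma}

\begin{proof}
The map is continuous and equivariant, and its values are generic. It is injective because $H$ is closed. Let $c$ be a generic code. Consider the finite partial injections $f$ of $\N$ such that $f\in c(\mathrm{id}_{\mathrm{dom}f})$. Each is the restriction of an element of $G$. Any point can be added to the domain of such an $f$ because $c$ is a code, and any point can be added to its range because $c$ is generic. A back-and-forth yields $g\in G$ with $c(u)=[g^{-1}u]_H$ for all $u$.
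\end{proof}

From now on we identify $G/H$ with the set of generic codes. Let $X_H$ be its closure in the product, over all $k$ and all tuples $u:[k]\to\N$, of the one-point compactifications $\OO_H([k])\cup\{\infty\}$. This is a $G$-flow. The sets $\{c:c(u)=p\}$ with $p\neq\infty$ are clopen. So if $c\in X_H$ and $c(u)\neq\infty$, we still have $c(u)\subseteq[u]_G$ and $c(u\circ e)=c(u)\circ e$.

\subsection{Extreme amenability}

By \cite[\S4]{KPT}, a closed group $K\leq S_\infty$ is extremely amenable if and only if it has the following Ramsey property. For every tuple $u$, every finite $B\subseteq\N$ and every finite coloring of $[u]_K$, there is $g\in K$ such that all the members of $[u]_K$ with values in $g(B)$ have the same color.

Open subgroups of extremely amenable groups are extremely amenable \cite{BPT}. Hence, if $K$ is admissible and extremely amenable, so is the stabilizer $K_b$ of a point, acting on $\N\setminus\{b\}$. The next lemma is a variant of the main result of \cite{Bod}.

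\begin{lemma}\label{lem.partite}
Let $K$ be admissible and extremely amenable, and let $n\geq1$. There is a partition $\N=\Omega_1\sqcup\dots\sqcup\Omega_n$ into infinite sets such that $L=\prod_i\Sym(\Omega_i)$ is transverse to $K$. For any such partition, $K\cap L$ is admissible and extremely amenable.
\end{lemma}

\begin{proof}
The group $L$ is admissible, so by Lemma~\ref{lem.transverse} only extreme amenability needs a proof. Write $\chi(x)=i$ for $x\in\Omega_i$. Fix a tuple $u$, a finite set $B$ and a coloring $\gamma$ of $[u]_{K\cap L}$ with $r$ colors. By the Ramsey property of $K$ and compactness, there is a finite $D\subseteq\N$ such that for every $r$-coloring of the members of $[u]_K$ with values in $D$, some $g\in K$ with $g(B)\subseteq D$ makes those with values in $g(B)$ monochromatic.

Since $K$ has no algebraicity, we can duplicate the points of $D$ one after the other. This gives an injection $j:D\times[n]\to\N$ such that, for every $\epsilon:D\to[n]$, the map $d\mapsto j(d,\epsilon(d))$ extends to an element of $K$. By Lemma~\ref{lem.transverse}(ii) we may assume that $\chi(j(d,i))=i$ for all $d,i$.

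Give $v\in[u]_K$, with values in $D$, the $\gamma$-color of the tuple $s\mapsto j(v(s),\chi(u(s)))$, which belongs to $[u]_{K\cap L}$. Let $g$ be as above for this coloring. The map $x\mapsto j(g(x),\chi(x))$ on $B$ extends to some $h\in K\cap L$. If $v\in[u]_{K\cap L}$ has values in $B$, then $\gamma(hv)$ is the color that we gave to $gv$. So it does not depend on $v$.
\end{proof}

\section{Building invariant random expansions}

\subsection{From rich families to measures}

\begin{proposition}\label{prop.build}
Let $K,H\leq G$ be closed subgroups. Assume that $K$ is oligomorphic, has no algebraicity and has finite covolume in $G$. If there is a rich family $\TT$ of local lifts from $K$ to $H$, then $H$ has finite covolume in $G$.
\end{proposition}

\begin{proof}
It is enough to find a $K$-invariant probability measure $\nu$ on $G/H$. Indeed, if $m$ is an invariant probability measure on $G/K$, then $\int g_*\nu\,dm(gK)$ is $G$-invariant.

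Enumerate $\bigcup_{k\geq0}\OO_H([k+1])$ as $p_1,p_2,\dots$, with $p_1\in\OO_H([1])$. We build finite sets $A_n$ and lifts $t_n\in\TT$ on $A_n$, starting with $A_1=\emptyset$.

A \emph{demand} at stage $n$ consists of an orbit $p\in\{p_1,\dots,p_n\}$, say $p\in\OO_H([k+1])$, an injection $e:[k]\to A_n$ and an orbit $q\in\OO_K([k])$, such that $e^*t_n(q)=p|_{[k]}$. There are finitely many demands. Applying (E) to each in turn, we extend $t_n$ to a lift $t_n'\in\TT$ on a finite set $A_n\sqcup W_n$ so that each demand admits $w\in W_n$ and $q'\in\OO_K([k+1])$ with
\begin{equation}\label{eq.demand}
q'|_{[k]}=q\qquad\text{and}\qquad (e,w)^*t'_n(q')=p.
\end{equation}
Note that $W_1\neq\emptyset$. Next apply (D) to each point of $A_n\sqcup W_n$ in turn. This gives $t_{n+1}\in\TT$ on
\[A_{n+1}=(A_n\sqcup W_n)\times\{0,1\}\]
whose pullback under every section of the projection $A_{n+1}\to A_n\sqcup W_n$ is $t_n'$.

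Let $Z=\bigsqcup_n W_n\times\{0,1\}^\N$. If $z=(w,\epsilon)$ with $w\in W_m$, and $n>m$, let $z^n\in A_n$ be $w$ followed by the first $n-m$ digits of $\epsilon$. Let $z_1,\dots,z_k\in Z$ be distinct. For large $n$ the map $i\mapsto z_i^n$ is defined and injective. From the first such $n$ on, the pullback of $t_n$ under this map does not depend on $n$. Call it $\tau(z_1,\dots,z_k)$.

Choose an atomless probability measure on $Z$ which gives positive mass to each set $\{w\}\times\{0,1\}^\N$, and let $(\zeta_a)_{a\in\N}$ be independent samples from it. They are almost surely distinct. For $u:[k]\to\N$, put
\[c(u)=\tau(\zeta_{u(1)},\dots,\zeta_{u(k)})\big([u]_K\big).\]
This is a random code, and its law is $K$-invariant. Since $K$ has no algebraicity, almost surely the following holds for all $u$, all $q'$ extending $[u]_K$ by one entry, and all $w$: some $b$ satisfies $(u,b)\in q'$ and $\zeta_b\in\{w\}\times\{0,1\}^\N$.

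On this event $c$ is generic. Indeed, let $p|_{[k]}=c(u)$. Take $n$ so large that $p\in\{p_1,\dots,p_n\}$ and that $e(i)=\zeta^n_{u(i)}$ is defined and injective. Then $(p,e,[u]_K)$ is a demand at stage $n$. With $w,q'$ as in \eqref{eq.demand} and $b$ as above, we get $c(u,b)=p$. By Lemma~\ref{lem.codes}, the law of $c$ is the required measure $\nu$.
\end{proof}

\begin{corollary}\label{cor.standard}
Let $K\leq G$ be as in Proposition~\ref{prop.build}. If $L\leq S_\infty$ has no algebraicity and is transverse to $K$, then every closed subgroup of $G$ containing $K\cap L$ has finite covolume.
\end{corollary}

\begin{proof}
It suffices to treat $H=K\cap L$. By Lemma~\ref{lem.transverse}(ii), each $r\in\OO_L(A)$ defines a local lift $t_r(q)=q\cap r$. We check that these lifts form a rich family.

For (D), take $u\in r$. The orbit of $u(a)$ under the stabilizer in $L$ of the other entries is infinite, so it contains a new point, which we add to $u$. For (E), write $p=q'\cap r_0$, so that $q'|_B=q$ and $r_0|_B=r|_B$. As $L$ has no algebraicity, some $r'\in\OO_L(A\cup\{b\})$ extends both $r$ and $r_0$. Take $t'=t_{r'}$.
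\end{proof}

With $K=G=S_\infty$ this is the existence part of the theorem of \cite{AFP}.

\subsection{Groups with a Ramsey base}

\begin{example}\label{ex.bases}
Let $G$ be admissible, and let $<$ be a dense linear order without endpoints on $\N$ such that $\Aut(\N,<)$ is transverse to $G$. The group $K=G\cap\Aut(\N,<)$ is admissible by Lemma~\ref{lem.transverse}, and it has finite covolume by Corollary~\ref{cor.standard}. It is therefore a Ramsey base whenever the underlying Fra\"iss\'e class, expanded by arbitrary linear orders, is a Ramsey class. By \cite{NR} and \cite{HN}, this is the case for
\begin{itemize}
\item sets, graphs, $K_n$-free graphs and tournaments;
\item uniform hypergraphs, with or without a forbidden complete hypergraph;
\item directed graphs omitting a set of tournaments;
\item metric spaces with distances in $\{0,\dots,n\}$.
\end{itemize}
The corresponding groups are admissible by \cite[Ex.~2.5]{JJ}. The group $\Aut(\Q,<)$ is its own Ramsey base.

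Finally, let $G$ be the automorphism group of the two-graph of the Rado graph $R$. Switching $R$ with respect to a uniformly random set of vertices gives a $G$-invariant random graph with the same two-graph, and it is almost surely isomorphic to $R$. So $\Aut(R)$ has finite covolume in $G$, and any Ramsey base of $\Aut(R)$ is one for $G$.
\end{example}

\section{Rigidity for subgroups of finite covolume}

\subsection{Replacing invariant measures by fixed points}

An invariant measure of an extremely amenable group is usually far from being an average of fixed points. The next proposition says that certain functions cannot tell the difference.

\begin{proposition}\label{prop.fixed}
Let $K$ be an admissible, extremely amenable permutation group, and let $\Omega_1,\dots,\Omega_n$ be disjoint $K$-invariant subsets of its domain. Let $X$ be a $K$-flow with an invariant probability measure $\mu$. Call a real continuous function on $X$ \defin{thin} if it is $K_A$-invariant for some $A\subseteq\bigcup_i\Omega_i$ having at most one point in each $\Omega_i$.

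If $\varphi$ is a finite sum of thin functions, then there is a $K$-fixed point $x$ in the support of $\mu$ such that $\varphi(x)\geq\int\varphi\,d\mu$.
\end{proposition}

\begin{proof}
We argue by induction on $n$, for all $K$, $X$ and $\mu$ at once. If $n=0$, then $\varphi$ is invariant. The set of points of the support where $\varphi\geq\int\varphi\,d\mu$ is then a subflow, so it contains a fixed point.

Let $n\geq1$. We may assume that $\Omega_n\neq\emptyset$. Put $\Omega'=\Omega_1\cup\dots\cup\Omega_{n-1}$, and let $R$ be a set of representatives for the finitely many $K$-orbits in $\Omega_n$. Translating a summand of $\varphi$ by an element of $K$ changes neither its integral nor its values at fixed points. So we may write
\[\varphi=\varphi_0+\sum_{b\in R}\varphi_b,\]
where $\varphi_0$ is a sum of thin functions whose sets $A$ lie in $\Omega'$, and $\varphi_b$ is a sum of thin functions whose sets $A$ contain $b$.

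\medskip\noindent\emph{Step 1: a larger flow.}
For $A$ finite, let $\cA_A=L^\infty(X,\FF_A,\mu)$. Let $\cA$ be the norm closure of the union of all the $\cA_A$, and let $\cA'$ be the norm closure of the union of those with $A\subseteq\Omega'$. These are commutative $C^*$-algebras on which $K$ acts norm-continuously. Their spectra $\widehat X$ and $X'$ are thus $K$-flows, on which $\mu$ induces invariant measures.

Every real continuous function $\psi$ on $X$ defines an element of $\cA$, because it is the uniform limit of the $K_A$-invariant Borel functions $\sup_{g\in K_A}g\cdot\psi$ as $A$ grows. This gives an equivariant map from $\widehat X$ to the support of $\mu$. It is therefore enough to find the fixed point in $\widehat X$.

For $\psi\in\cA_A$, set $E\psi=\E[\psi\mid\FF_{A\cap\Omega'}]$. By Theorem~\ref{thm.JT}, this does not change when $A$ is enlarged. So $E$ extends to a positive, unital, $K$-equivariant map $\cA\to\cA'$ which preserves integrals and is the identity on $\cA'$.

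\medskip\noindent\emph{Step 2: a fixed point over $\Omega'$.}
On $X'$, the function $E\varphi$ is a sum of functions that are thin for $\Omega_1,\dots,\Omega_{n-1}$. By induction there is a $K$-fixed point $x'\in X'$ with $E\varphi(x')\geq\int\varphi\,d\mu$. The formula
\[\mu'(\psi)=E\psi(x')\]
defines a $K$-invariant probability measure $\mu'$ on $\widehat X$. Its support lies in the fiber over $x'$.

\medskip\noindent\emph{Step 3: one point of $\Omega_n$ at a time.}
Let $b\in R$. The group $K_b$ is admissible and extremely amenable, and $\varphi_b$ is a sum of functions that are thin for $K_b$ and $\Omega_1,\dots,\Omega_{n-1}$. Apply the induction hypothesis to $K_b$, $\widehat X$ and $\mu'$. We get a $K_b$-fixed point $y_b$ in the support of $\mu'$ with $\varphi_b(y_b)\geq\mu'(\varphi_b)$. Setting $y_{g(b)}=g\cdot y_b$ defines, without ambiguity, an equivariant family $(y_b)_{b\in\Omega_n}$ in the support of $\mu'$.

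\medskip\noindent\emph{Step 4: all points of $\Omega_n$ together.}
Let $Y$ be the set of $x\in\widehat X$ which agree with $y_b$ on $\cA_{A\cup\{b\}}$, for all $b\in\Omega_n$ and all finite $A\subseteq\Omega'$. It is closed and $K$-invariant.

\begin{claim*}
The set $Y$ is not empty.
\end{claim*}

\begin{cproof}
Each algebra $\cA_{A\cup\{b\}}$ is generated by its projections. By compactness it suffices to show that $e_1\cdots e_m\neq0$ whenever $A\subseteq\Omega'$ is finite, $b_1,\dots,b_m\in\Omega_n$ are distinct, and $e_i\in\cA_{A\cup\{b_i\}}$ are projections with $e_i(y_{b_i})=1$. Since $y_{b_i}$ is in the support of $\mu'$, we have $\mu'(e_i)>0$. By conditional independence over $\FF_A$, we have $E(e_1\cdots e_m)=\prod_iEe_i$. Evaluating at $x'$ gives $\mu'(e_1\cdots e_m)=\prod_i\mu'(e_i)>0$.
\end{cproof}

By extreme amenability, $Y$ contains a $K$-fixed point $x$. It lies over $x'$ because the points $y_b$ do. Therefore
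\[\varphi(x)=\varphi_0(x')+\sum_{b\in R}\varphi_b(y_b)\geq\mu'(\varphi)=E\varphi(x')\geq\int\varphi\,d\mu.\qedhere\]
\end{proof}

\begin{corollary}\label{cor.average}
In the setting of Proposition~\ref{prop.fixed}, there is a probability measure $\lambda$ on the set $F$ of $K$-fixed points of $X$ such that $\int\psi\,d\lambda=\int\psi\,d\mu$ for every thin $\psi$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop.fixed}, applied to $\varphi$ and to $-\varphi$, the functional $\varphi|_F\mapsto\int\varphi\,d\mu$ is well defined on restrictions of sums of thin functions, and it is dominated by $\max_F$. Extend it to $C(F,\mathbb R)$ by the Hahn--Banach theorem, keeping this domination. The extension is positive and unital.
\end{proof}

\subsection{Random local lifts}

In this subsection, $K\leq G$ is admissible and extremely amenable, $H\leq G$ is closed, and $\mu$ is a $G$-invariant probability measure on $G/H$. For $q\in\OO_K(A)$, let $\mu_q$ be the law of $c(u)$, where $u\in q$ and the code $c$ has law $\mu$. It does not depend on the choice of $u$. Since $K$ is oligomorphic, there are only countably many local lifts on each finite set.

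\begin{lemma}\label{lem.coupling}
There is a random family $\tau=(\tau_A)$ of local lifts from $K$ to $H$, indexed by the finite sets $A\subseteq\N$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\tau_A|_B=\tau_B$ for $B\subseteq A$, and the law of $\tau$ is invariant under all permutations of $\N$;
\item $\tau_A(q)$ has law $\mu_q$, for all $A$ and all $q\in\OO_K(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a random local lift $t$ on $[n]$ \emph{correct} if $t(q)$ has law $\mu_q$ for all $q$. We first construct one.

Take $\Omega_1,\dots,\Omega_n$ and $L$ as in Lemma~\ref{lem.partite}. For each $q\in\OO_K([n])$, choose $u_q\in q$ with $u_q(i)\in\Omega_i$ for all $i$. Apply Corollary~\ref{cor.average} to the group $K\cap L$ acting on $(X_H,\mu)$. The indicator function of $\{c:c(u_q)=p\}$ is thin for each $p\in\OO_H([n])$. We thus obtain a random $(K\cap L)$-fixed point $c\in X_H$ such that $c(u_q)$ has law $\mu_q$ for each $q$. In particular $c(u_q)\neq\infty$ almost surely. Put $t(q)=c(u_q)$. If $q|_B=q'|_B$, then $u_q|_B$ and $u_{q'}|_B$ lie in the same orbit of $K\cap L$, by Lemma~\ref{lem.transverse}(ii). Since $c$ is fixed, $t(q)|_B=t(q')|_B$. So $t$ is a correct random local lift.

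Correctness is preserved by permuting the indices, by mixing and by restricting. Hence the set $\mathcal C_n$ of $\Sym([n])$-invariant laws of correct lifts on $[n]$ is not empty. It is compact, because each of the finitely many coordinates $t(q)$ has a prescribed law. Restriction maps $\mathcal C_{n+1}$ continuously into $\mathcal C_n$. Any point of the inverse limit of the $\mathcal C_n$ defines the law of $\tau$.
\end{proof}

\begin{lemma}\label{lem.witness}
Let $B\subseteq A\subseteq\N$ be finite, let $q\in\OO_K(B)$, and let $p$ be an $H$-orbit of tuples indexed by $B$ and one new index. Almost surely, if $\tau_B(q)=p|_B$, then there are $b\in\N\setminus A$ and $q'\in\OO_K(B\cup\{b\})$ with $q'|_B=q$ and $\tau_{B\cup\{b\}}(q')=p$. Here $b$ is identified with the new index.
\end{lemma}

\begin{proof}
Choose a bijection $\iota:\N\setminus(A\setminus B)\to\N$ such that $\iota|_B\in q$. The formula
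\[c(\iota|_F)=\tau_F\big([\iota|_F]_K\big),\]
where $F$ ranges over the finite subsets of the domain of $\iota$, defines a random code. By Lemma~\ref{lem.coupling}(ii) it has the same finite-dimensional marginals as $\mu$, so it has law $\mu$. It is therefore almost surely generic. Genericity, applied to $\iota|_B$ and $p$, provides $b$, and we take $q'=[\iota|_{B\cup\{b\}}]_K$.
\end{proof}

\subsection{The proofs of Theorems \ref{thm.transverse} and \ref{thm.rich}}

\begin{proof}[Proof of Theorem~\ref{thm.rich}]
One direction is Proposition~\ref{prop.build}. Conversely, assume that $H$ has finite covolume, and let $\tau$ be given by Lemma~\ref{lem.coupling}. Let $\TT$ be the family of local lifts which, up to renaming, are taken by some $\tau_A$ with positive probability. Fix $t$ with $\mathbb P(\tau_A=t)>0$.

For (D), let $a\in A$. For $b\notin A\setminus\{a\}$, let $V_b$ be the event that the lift on $(A\setminus\{a\})\cup\{b\}$ is $t$ with $a$ renamed $b$. These infinitely many events have the same positive probability, so two of them intersect with positive probability. By invariance, $\mathbb P(V_a\cap V_b)>0$ for every $b\notin A$. One of the countably many values of $\tau_{A\cup\{b\}}$ is taken with positive probability on this event, and it witnesses (D).

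For (E), Lemma~\ref{lem.witness} provides $b$ and $q'$ almost surely on the event $\{\tau_A=t\}$. There are countably many possibilities for $(b,q',\tau_{A\cup\{b\}})$, so one of them occurs with positive probability on this event. It witnesses (E).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.transverse}]
The second condition implies the first by Corollary~\ref{cor.standard}. Assume that $H$ is oligomorphic and has finite covolume, and let $\tau$ be given by Lemma~\ref{lem.coupling}. View $\tau$ as a random structure on $\N$, with one $n$-ary relation for each local lift on $[n]$. As $H$ and $K$ are oligomorphic, there are finitely many relations of each arity. So the following properties are expressed by first-order sentences, and they hold almost surely.
\begin{enumerate}[label=(\alph*)]
\item Every tuple carries exactly one local lift, compatibly with restricting and renaming.
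\item The conclusion of Lemma~\ref{lem.witness} holds for all $A=B$, all $q$ and all $p$.
\item If a formula with parameters in a finite set $A$ has a solution outside $A$, then it has infinitely many solutions.
\end{enumerate}
For (c), note that the events ``$b$ is a solution'', for $b\notin A$, form an exchangeable sequence. By de Finetti's theorem, almost surely none or infinitely many of them occur.

Fix one structure with these properties. By (c) and a standard elementary chain argument, it has a countable elementary extension $T$ in which tuples of the same type are conjugate by an automorphism, and in which the type of an element over a finite set not containing it is realized infinitely often. Then $L=\Aut(T)$ has no algebraicity. By Lemma~\ref{lem.transverse}(i), we can identify the domain of $T$ with $\N$ so that $L$ is transverse to $K$.

Let $T_u$ be the local lift carried by the tuple $u$, and set $c(u)=T_u([u]_K)$. By (a) this is a code, and it is fixed by $K\cap L$. Let us check that it is generic. If $p|_{[k]}=c(u)$, then (b) gives a point $b$ and an orbit $q'$ extending $[u]_K$ such that $T_{(u,b)}(q')=p$. By transversality there is $b'$ with $(u,b')\in q'\cap[(u,b)]_L$. Then $c(u,b')=p$. By Lemma~\ref{lem.codes}, $c=c_{gH}$ for some $g\in G$, and so $K\cap L\leq gHg^{-1}$.
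\end{proof}

\section{The set of subgroups of finite covolume}

The aim of this section is to prove Theorem~\ref{thm.analytic}. Until its last subsection, $G\neq S_\infty$ is a transitive admissible group with canonical structure $\mathbf M_G$. This is the structure with one relation for each $G$-orbit of tuples.

\subsection{A family of expansions}

\begin{lemma}\label{lem.separate}
There are distinct points $y,y'$, a tuple $\bar x$ avoiding them, and an infinite set $Z$ avoiding $\bar x,y,y'$, such that:
\begin{itemize}
\item $(\bar x,y)$ and $(\bar x,y')$ lie in different $G$-orbits;
\item $y$ and $y'$ lie in the same $G_F$-orbit for every finite $F\subseteq Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the $G$-orbits of tuples $(y,y',z_1,\dots,z_m)$ such that $y$ and $y'$ lie in the same orbit of $G_{\{z_1,\dots,z_m\}}$. They form a finitely branching tree, which has nodes at every level since $G$ has no algebraicity. An infinite branch gives $y$, $y'$ and $Z$ with the second property.

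Join two distinct points by an edge if they lie in the same $G_F$-orbit for every finite $F$ avoiding them. Suppose that $y$ and $y'$ are joined. Since $G$ is primitive \cite[Cor.~3.7]{JJ}, this $G$-invariant graph is connected. By Neumann's lemma, any two points outside a finite set $F$ are then connected by a path that avoids $F$. So each $G_F$ is transitive on $\N\setminus F$, and $G=S_\infty$, a contradiction. Hence some tuple $\bar x$ separates $y$ from $y'$. Remove its entries from $Z$.
\end{proof}

Fix $\bar x,y,y',Z$ as in the lemma. Let $\ell$ be the length of $\bar x$, and let $q_0$ be the $G$-orbit of $(\bar x,y)$. For a graph $\Gamma$ on $\N$ without loops, let $\Gamma^*$ be obtained by adding a vertex $*$ which is adjacent to every vertex, including itself.

Let $\Gamma_0,\Gamma_1$ be two such graphs. For a tuple $(\bar u,v)$ of length $\ell+1$, put $\Gamma_{\bar u,v}=\Gamma_0$ if it has type $q_0$, and $\Gamma_{\bar u,v}=\Gamma_1$ otherwise. Let $\mathcal K(\Gamma_0,\Gamma_1)$ be the class of finite structures from the age of $\mathbf M_G$, expanded by
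\begin{itemize}
\item a relation $\alpha$ on tuples of length $\ell+3$ and a relation $\beta$ on tuples of length $4$,
\item a coloring $\kappa$ of the tuples of length $\ell+2$ by elements of $\N\cup\{*\}$,
\end{itemize}
and such that every tuple $(\bar u,v,z,z',w)$ satisfies
\begin{equation}\label{eq.constraint}
\alpha(\bar u,z,z',w)\wedge\beta(v,z,z',w)\ \Longrightarrow\ \kappa(\bar u,v,z)\text{ and }\kappa(\bar u,v,z')\text{ are adjacent in }\Gamma^*_{\bar u,v}.
\end{equation}
Each color is treated as a relation symbol.

\begin{lemma}\label{lem.amalgam}
Let $D_1,D_2\in\mathcal K(\Gamma_0,\Gamma_1)$ intersect in a common substructure. Put on $D_1\cup D_2$ any structure from the age of $\mathbf M_G$ which extends those of $D_1$ and $D_2$. Add no new instance of $\alpha$ or $\beta$, and give the color $*$ to the tuples contained in neither $D_i$. The result belongs to $\mathcal K(\Gamma_0,\Gamma_1)$.
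\end{lemma}

\begin{proof}
Consider a tuple $(\bar u,v,z,z',w)$ which satisfies the hypothesis of \eqref{eq.constraint} and lies in neither $D_i$. By symmetry we may assume that $(\bar u,z,z',w)$ lies in $D_1$ and $(v,z,z',w)$ lies in $D_2$. Then $v\notin D_1$, and $\bar u$ is not contained in $D_2$. So $\kappa(\bar u,v,z)=*$, and \eqref{eq.constraint} holds.
\end{proof}

We now build an expansion $\bN=\bN(\Gamma_0,\Gamma_1)$ of $\mathbf M_G$ as an increasing union of finite members of the class. At alternate steps we either add the least unused point of $\N$, or realize a one-point extension, within the class, of a finite set that has already been built. In the second case we use the least unused point in the required orbit, which exists since $G$ has no algebraicity. Lemma~\ref{lem.amalgam} allows both kinds of steps. With a fixed bookkeeping, $\bN$ depends on $(\Gamma_0,\Gamma_1)$ in a Borel way, and it realizes every one-point extension in the class of each of its finite substructures. So it is homogeneous. Let
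\[H(\Gamma_0,\Gamma_1)=\Aut(\bN)\leq G.\]
By homogeneity, this group contains an element sending one tuple to another if and only if the two tuples satisfy the same relations in $\bN$. Hence $(\Gamma_0,\Gamma_1)\mapsto H(\Gamma_0,\Gamma_1)$ is a Borel map into $\Sub(G)$.

\subsection{Invariant measures contain isomorphisms}

A graph is \emph{twin-free} if distinct vertices have distinct neighborhoods.

\begin{proposition}\label{prop.reduction}
Let $\Gamma_0,\Gamma_1$ be twin-free. Then $H=H(\Gamma_0,\Gamma_1)$ has finite covolume in $G$ if and only if $\Gamma_0\cong\Gamma_1$.
\end{proposition}

\begin{proof}
Assume that $\Gamma_0\cong\Gamma_1$. Use an isomorphism to rename the colors of the tuples $(\bar u,v,z)$ with $(\bar u,v)\in q_0$. This does not change $H$, so we may assume that $\Gamma_0=\Gamma_1$. Condition \eqref{eq.constraint} then no longer refers to $\mathbf M_G$. Consequently, the reduct of $\bN$ to $(\alpha,\beta,\kappa)$ is homogeneous, and over a finite set $A$ each of its one-point extensions is realized in each $G_A$-orbit outside $A$. By Lemma~\ref{lem.amalgam} it is realized infinitely often. So the automorphism group $L$ of this reduct has no algebraicity and is transverse to $G$. As $H=G\cap L$, Corollary~\ref{cor.standard} with $K=G$ shows that $H$ has finite covolume.

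Conversely, an invariant probability measure on $G/H$ gives a $G$-invariant random structure $g\cdot\bN$. We keep the names $\alpha,\beta,\kappa$ for its relations. For $v\in\{y,y'\}$, define a random relation $S_v$ on pairs of distinct points of $Z$ by
\[S_v(z,z')\iff\text{some }w\in Z\setminus\{z,z'\}\text{ satisfies }\alpha(\bar x,z,z',w)\wedge\beta(v,z,z',w).\]

\begin{claim*}
The random relations $S_y$ and $S_{y'}$ have the same law.
\end{claim*}

\begin{cproof}
For $F\subseteq Z$ finite, let $U$ and $V_v$ be the restrictions of $\alpha(\bar x,\cdot,\cdot,\cdot)$ and $\beta(v,\cdot,\cdot,\cdot)$ to $F$. They are measurable for $\FF_{F\cup\bar x}$ and $\FF_{F\cup\{v\}}$ respectively. By Theorem~\ref{thm.JT}, they are independent conditionally on $\FF_F$. Some element of $G_F$ sends $y$ to $y'$, so $V_y$ and $V_{y'}$ have the same conditional law given $\FF_F$. Hence $(U,V_y)$ and $(U,V_{y'})$ have the same law. This holds for every $F$, and the claim follows.
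\end{cproof}

\begin{claim*}
Almost surely, the map $z\mapsto\kappa(\bar x,v,z)$ takes each value infinitely often on $Z$, and $S_v(z,z')$ holds exactly when $\kappa(\bar x,v,z)$ and $\kappa(\bar x,v,z')$ are adjacent in $\Gamma^*_{\bar x,v}$.
\end{claim*}

\begin{cproof}
Let $A$ be finite. Since $G$ is oligomorphic, some $G_A$-orbit $O$ has infinite intersection with $Z$. Let $\theta(w)$ be a quantifier-free formula with parameters in $A$. Conditionally on $\FF_A$, the events $\theta(w)$ for $w\in O$ are independent and have the same probability. So almost surely, if $\theta(w)$ holds for some $w\in O$, then it holds for infinitely many $w\in O\cap Z$.

First take $A=\bar x\cup\{v\}$, and let $\theta(w)$ say that $\kappa(\bar x,v,w)$ is a given color. A one-point extension with no new instance of $\alpha$ or $\beta$ always belongs to the class, so $\theta$ is realized in $O$. This proves the first assertion.

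Next take $A=\bar x\cup\{v,z,z'\}$, and let $\theta(w)$ be $\alpha(\bar x,z,z',w)\wedge\beta(v,z,z',w)$. If the two colors are adjacent, then the one-point extension whose only new instances of $\alpha$ and $\beta$ are these two satisfies \eqref{eq.constraint}. So $\theta$ is realized in $O$, and $S_v(z,z')$ holds almost surely. If the colors are not adjacent, then \eqref{eq.constraint} rules out $S_v(z,z')$.
\end{cproof}

Thus $S_y$ is almost surely isomorphic to the graph obtained from $\Gamma_0^*$ by replacing each vertex of $\Gamma_0$ with an infinite independent set and $*$ with an infinite clique. The same holds for $S_{y'}$ and $\Gamma_1^*$. Isomorphism classes are Borel, so by the first claim these two graphs are isomorphic. In each of them, delete the vertices that are adjacent to all the others, which are those of color $*$, and then identify the vertices that have the same neighborhood. As $\Gamma_0$ and $\Gamma_1$ are twin-free, this recovers them. Hence $\Gamma_0\cong\Gamma_1$.
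\end{proof}

\subsection{The proof of Theorem \ref{thm.analytic}}

\begin{proof}
By \cite{AFP}, $\Cof(S_\infty)$ is the set of closed subgroups with no algebraicity. This is a Borel condition.

For any closed $G$, the set $\Cof(G)$ is analytic. Indeed, represent an $H$-orbit of tuples by its first member in a fixed enumeration, which is a Borel function of $H$. The codes for all subgroups $H$ then lie in one Polish $G$-space, and ``$c$ is a generic code for $H$'' is a Borel condition on $(H,c)$. So the set of pairs $(H,\mu)$ such that $\mu$ is invariant and concentrated on the generic codes for $H$ is Borel \cite[\S17.E]{Kec}. By Lemma~\ref{lem.codes}, its projection is $\Cof(G)$.

Now let $G\neq S_\infty$ be transitive and admissible. The set of pairs of isomorphic graphs on $\N$ is complete analytic \cite{FS}. Attaching a new leaf to every vertex makes a graph twin-free, and this operation preserves and reflects isomorphism. By Proposition~\ref{prop.reduction}, we obtain a Borel reduction of this complete analytic set to $\Cof(G)$.
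\end{proof}

The map $(\Gamma_0,\Gamma_1)\mapsto\bN$ is Borel as well. So the set of expansions whose orbit carries an invariant probability measure is not Borel either. This justifies the statement about $\mathcal L_{\omega_1,\omega}$ in the introduction.

\section{Further discussions}

\paragraph{On checking the criterion.} Start from the family $\TT_0$ of all local lifts. Let $\TT_{\xi+1}$ consist of those $t\in\TT_\xi$ for which every instance of (D) and (E) can be met inside $\TT_\xi$, and take intersections at limit ordinals. Every rich family is contained in each $\TT_\xi$. So a rich family exists if and only if the empty lift is never removed. When $H$ is oligomorphic, each instance has finitely many candidate solutions, and the process stops at stage $\omega$. In that case, failure of finite covolume is always witnessed by a finite argument. Here is one.

\begin{example}
Let $G=K=\Aut(\Q,<)$, and let $H$ be the automorphism group of the generic partial order $\prec$ with linear extension $<$. The group $H$ has no algebraicity. Moreover $X_H$ carries an invariant measure of full support, obtained by intersecting $<$ with an $S_\infty$-invariant random copy of the generic partial order. Nevertheless, $H$ does not have finite covolume.

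Indeed, suppose that $\TT$ is rich. For $t\in\TT$, write $a\to b$ if $t$ declares $a\prec b$ whenever $a<b$. This relation is transitive on triples of distinct indices. Suppose that $a\to b$ and $b\not\to a$. In the order $b<a$, the two points are incomparable. So (E) adds a point $c$, larger than both, with $b\to c$ and $a\not\to c$. This contradicts transitivity, and therefore $\to$ is symmetric for every $t\in\TT$. On the other hand, three applications of (E) give a lift with $a\to c$, $b\to c$ and $a\not\to b$. This is impossible for a symmetric transitive relation.
\end{example}

\paragraph{On non-amenable groups.} A group with a Ramsey base is amenable. Among the examples of \cite[Ex.~2.5]{JJ}, our criteria leave out exactly the dense cyclic order and the generic partial order. Their automorphism groups still contain an admissible extremely amenable subgroup $K$. The proofs above show that a rich family of local lifts from $K$ to $H$ exists if and only if $G/H$ carries a $K$-invariant probability measure, so they give a necessary condition for finite covolume.

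\begin{question}
Is there a combinatorial description of the subgroups of finite covolume in the automorphism group of the generic partial order? By Theorem~\ref{thm.analytic}, it cannot be Borel.
\end{question}

\begin{question}
Does Theorem~\ref{thm.transverse} remain true when $H$ is not oligomorphic?
\end{question}

\end{document}
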